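\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Remk}[Thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RA}{\rightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title[The Moreno-Soc\'ias conjecture in bounded degree]
{Almost reverse lexicographic ideals and the Moreno-Soc\'ias conjecture in bounded degree}
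\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Moreno-Soc\'ias conjecture predicts that the initial ideal of an ideal generated by generic forms is almost reverse lexicographic. In characteristic zero we show that for every $D$ there is an $N$ such that the predicted property holds for every minimal generator of degree at most $D$ which involves a variable $x_i$ with $i>N$. The number and the degrees of the forms are arbitrary. Hence, up to any given degree, the conjecture reduces to finitely many cases, and it is true whenever the least degree occurs often enough. It is true in all degrees for at least $\ep n^d$ forms of degree $d$ in $n$ variables, if $n$ is large in terms of $d$ and $\ep$.
\end{abstract}

\maketitle

\section{\sc Introduction}

In 1991, Moreno-Soc\'ias \cite{Mo} proposed a description of the Gr\"obner basis of an ideal generated by generic forms. Let $R=k[x_1,\ldots,x_n]$ carry the degree reverse lexicographic order with $x_1>\cdots>x_n$. For a monomial $u$, let $\max u$ be the largest index of a variable dividing $u$. A monomial ideal $J$ is \emph{almost reverse lexicographic} if, for each minimal generator $u$ of $J$, all monomials $v>u$ with $\deg v=\deg u$ lie in $J$. If this is required only for $\deg u\le D$, we say that $J$ is almost reverse lexicographic \emph{up to degree $D$}.

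\begin{Conj}[Moreno-Soc\'ias]\label{Conj:MS}
If $I\subset R$ is generated by general forms of degrees $d_1,\ldots,d_r$, then the initial ideal $\ini(I)$ is almost reverse lexicographic.
\end{Conj}

The conjecture is known in two variables \cite{AJL}, for some complete intersections in few variables \cite{CP,HW}, and for complete intersections whose degrees grow quickly \cite{CG}. Kudo and Yokoyama \cite{KY} gave a criterion which verifies a single case from one example.

Pardue \cite{Pa} proved that Conjecture \ref{Conj:MS} implies the conjecture of Fr\"oberg \cite{Fr}. The latter says that the Hilbert series of $R/I$ is $\prod_i(1-t^{d_i})/(1-t)^n$, cut off at its first nonpositive coefficient. It holds for $n\le3$ \cite{Fr,An} and, in characteristic zero, for $r\le n+1$ \cite{St}. For forms of one degree $d$, Hochster and Laksov \cite{HL} settled degree $d+1$, and Aubry \cite{Au} and Nenashev \cite{Ne} obtained further cases. Boij, Dannetun and Lundqvist \cite{BDL} recently settled degree $d+2$ for $d>2$, and all degrees below $2d$ when $n$ is large.

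Park \cite[Theorem 3.9, Proposition 4.6]{Park} gave an algorithm which produces an almost reverse lexicographic ideal with the Hilbert series predicted by Fr\"oberg; see also \cite{Pa,HW}. The question is whether this ideal really is $\ini(I)$. This asks for more than the Hilbert function, and for more than the Lefschetz properties. From four variables on, the Hilbert function and the strong Lefschetz property of all successive linear sections do not determine the generic initial ideal. Trung \cite{Tr} has described exactly when they do.

We answer the question in every bounded range of degrees, apart from a bounded number of generators. Throughout, $k$ has characteristic zero and all $d_i\ge2$.

\begin{Thm}\label{Thm:Main}
For every $D$ there is an integer $N_D$ with the following property. Let $I\subset R$ be generated by general forms of degrees $d_1,\ldots,d_r$, where $n$, $r$ and the $d_i$ are arbitrary. If $u$ is a minimal generator of $\ini(I)$ with $\deg u\le D$ and $\max u>N_D$, then $\ini(I)$ contains every monomial $v>u$ with $\deg v=\deg u$.
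\end{Thm}

\begin{Coro}\label{Cor:Main}
Let $I$ be as above, and let $d=\min d_i$.
\begin{enumerate}
\item For each $D$, Conjecture \ref{Conj:MS} up to degree $D$ follows from finitely many of its cases, all with $n\le N_D$.
\item For each $D$ there is an $r_D$ such that $\ini(I)$ is almost reverse lexicographic up to degree $D$ whenever $d$ occurs at least $r_D$ times among the $d_i$.
\item Let $\ep>0$. If $d$ occurs at least $\ep n^d$ times and $n$ is large in terms of $d$ and $\ep$, then Conjecture \ref{Conj:MS} holds for $I$ in all degrees, and $\ini(I)$ is the ideal constructed in \cite{Park}.
\end{enumerate}
\end{Coro}

For instance, (2) applies to $n$ general forms of equal degree in $n\ge r_D$ variables. We do not estimate $N_D$, and the conjecture remains open for the generators in the first $N_D$ variables.

In Section 2, we prove that Koszul complexes of general forms and matrices are acyclic when there is some numerical room. The starting point is the theorem of He, Li, Sun and Zhang \cite{HLSZ} that Shearer's bound \cite{Sh} is sharp for subspaces.

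In Section 3, we show that a quotient of a tensor product can be covered, with no loss of dimension, by a short sum of product maps.

In Section 4, we construct special forms whose first extra syzygies make up one tensor product. Deforming these forms turns the syzygies into a sum of product maps of our choice. This removes the need for numerical room. The plan of preparing a small flexible structure which takes up whatever is left over is borrowed from the absorption method in combinatorics, as in \cite{Ke}.

In the last section, we apply this to quotients of $R$ by reverse lexicographic segments and prove Theorem \ref{Thm:Main}.

\section{\sc Acyclic Koszul Complexes}

We may assume that $k$ is algebraically closed. We write $K(f)$ for the Koszul complex of a list of forms $f$. A graded matrix is regarded as a complex with its rows in homological degree $0$ and its columns in homological degree $1$. A complex is \emph{acyclic in degree $m$} if its homology $H_i$ vanishes in degree $m$ for all $i>0$. It is \emph{acyclic up to degree $m$} if this holds in all degrees $\le m$. These are open conditions in families. So finitely many such statements about general data may be proved by a different specialization for each.

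\begin{Remk}\label{Remk:Koszul}
The following facts come from the long exact sequence for omitting one form. They also hold for multigradings.
\begin{enumerate}
\item If $K(f)\ot M$ is acyclic up to some degree, then so is $K(f')\ot M$ for each sublist $f'$ of $f$.
\item If $K(f)\ot M$ is acyclic up to degree $m-1$, then its homology $H_i$ vanishes in degree $m$ for all $i\ge2$.
\end{enumerate}
Adjoining new variables also preserves acyclicity up to a given degree.
\end{Remk}

Let $X$ be a finite set, with a number $p_T\ge0$ for each nonempty $T\subset X$. For $Y\subset X$ put
\[
q(Y)=\sum(-1)^ip_{T_1}\cdots p_{T_i},
\]
summed over all sets $\{T_1,\ldots,T_i\}$ of pairwise disjoint nonempty subsets of $Y$. For $y\in Y$ we have
\begin{equation}\label{Eqn:q}
q(Y)=q(Y-y)-\sum_{y\in T\subset Y}p_T\,q(Y-T).
\end{equation}
The next lemma is standard in the theory of Shearer's bound.

\begin{Lem}\label{Lem:Mono}
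Let $x\in X$. Suppose that $q(X)>0$ and that $q(Y)>0$ for all $Y\subset X-x$. Then $0<q(X)\le q(Y)\le1$ for all $Y\subset X$, and
\[
q(Y)/q(Y-T)\ge q(Y')/q(Y'-T)\quad\text{for } T\subset Y\subset Y'\subset X.
\]
\end{Lem}
\begin{proof}
We use induction on $|X|$. Suppose that $q$ is positive on all subsets of $X-y$. Divide (\ref{Eqn:q}) by $q(Y-y)$. The induction hypothesis for $X-y$ shows that $q(Y)/q(Y-y)$ does not increase as $Y$ grows. Taking $y=x$ gives the positivity of $q$. We may then take any $y$, and the case of a general $T$ follows by telescoping. Finally, (\ref{Eqn:q}) gives $q(Y)\le q(Y-y)$.
\end{proof}

Now let $V_x$ $(x\in X)$ be vector spaces, and put $V_T=\bigotimes_{x\in T}V_x$. Consider linear maps $E_T\RA V_T$, and let $p_T=\dim E_T/\dim V_T$. The images of bases of the $E_T$ are forms in $\Sym(\bigoplus V_x)$. Let $C(Y)$ be the part of their Koszul complex which has degree $1$ in $V_x$ for $x\in Y$ and degree $0$ in the other $V_x$.

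The following lemma and its proof by splitting one factor are essentially from \cite{HLSZ}. We need the form with a polynomial bound.

\begin{Lem}\label{Lem:Shearer}
For each $\ell$ there is a constant $c$ with the following property. Suppose that $|X|\le\ell$, that $q$ is positive, that $q(X)\ge\delta>0$, and that $\dim V_x\ge(2/\delta)^c$ for all $x$. Then for general maps $E_T\RA V_T$ all the complexes $C(Y)$ are acyclic.
\end{Lem}
\begin{proof}
Use induction on $|X|$, and fix $x\in X$. For $Y\ne X$ the complex $C(Y)$ is acyclic, with homology $A(Y)$, say. Separating the forms which involve $V_x$, we see that it suffices to make the map
\[
\bigoplus_{T\ni x}E_T\ot A(X-T)\longrightarrow V_x\ot A(X-x)
\]
injective. Put $\theta=1+\delta/2$. By (\ref{Eqn:q}), the sum of $p_Tq(X-T)/q(X-x)$ over $T\ni x$ is at most $1-\delta$. Hence $V_x$ contains a direct sum of subspaces $V_{x,T}$ with
\[
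\dim V_{x,T}=\lceil\theta\,p_T\dim V_x\cdot q(X-T)/q(X-x)\rceil .
\]
We send $E_T$ into $V_{x,T}\ot V_{T-x}$ and treat each $T$ with $E_T\neq0$ separately. If $T=\{x\}$, any injection will do. Otherwise embed $E_T$ in $V_{x,T}\ot E'$, where $\dim E'=\lceil\dim E_T/\dim V_{x,T}\rceil$, and take a general map $E'\RA V_{T-x}$.

It remains to see that $E'\ot A(X-T)\RA A(X-x)$ is injective. This follows from the lemma for $X-x$, with $E_{T-x}$ replaced by $E_{T-x}\oplus E'$. Indeed, the new value of $q(X-x)$ is at least
\[
(1-1/\theta)\,q(X-x)-1/\dim V_{T-x}\ge\delta^2/4,
\]
and the new values on the subsets of $X-x$ are positive by Lemma \ref{Lem:Mono}.
\end{proof}

In a polynomial ring the same forms must be used for all $T$ of the same size. We pass to that situation by letting the maps vary in a family. Given a list with $r_j$ forms of degree $j\ge2$ in $n$ variables, we call $\alpha(t)=\sum_j\alpha_jt^j$ with $\alpha_j=r_j/n^j$ its \emph{density}. We put
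\[
g(t)=\exp(t-\alpha(t))=\sum_m c_m(\alpha)t^m .
\]
If the $\alpha_j$ are bounded, the Euler characteristic of $K(f)$ in degree $m$ is $n^mc_m(\alpha)+O(n^{m-1})$. Similarly, a matrix with $a$ rows of degree $0$ and $b_j$ columns of degree $j\ge1$ has density $\beta(t)=\sum_jb_jt^j/(an^j)$. We write $[t^m]$ for the coefficient of $t^m$.

\begin{Prop}\label{Prop:Acyclic}
For each $\ell\ge1$ there is a $\gamma>0$ such that the following holds for all large $N$. Let $f$ be a list of general forms in $n\ge N$ variables. Let $\Lambda_1,\ldots,\Lambda_s$ be general matrices with at least $N$ rows each and with densities $\beta_i$, where the same matrix may be repeated. Let $m+s\le\ell$. Suppose that $c_j(\alpha)>0$ for $j\le m$, and that the numbers
\[
[t^m]\,g(1-\beta_1)\cdots(1-\beta_i)\qquad(0\le i\le s)
\]
are positive, the last being at least $N^{-\gamma}$. Then $K(f)\ot\Lambda_1\ot\cdots\ot\Lambda_s$ is acyclic up to degree $m$.
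\end{Prop}
\begin{proof}
Discard the forms and columns of degree $>m$. Let $X=X_0\sqcup\{1,\ldots,s\}$ with $|X_0|=m$. A subset $T\subset X_0$ with $j\ge2$ elements has \emph{type} $j$. For it, let $r_T=r_j$ and $p_T=j!\,\alpha_j$. A subset $T$ consisting of $i$ and $j\ge1$ elements of $X_0$ has type $(\Lambda_i,j)$. For it, let $r_T$ be the number of columns of degree $j$ in $\Lambda_i$, and let $p_T=j!\,[t^j]\beta_i$. For all other $T$ put $p_T=0$ and $E_T=0$.

If $Y$ has $m'$ elements in $X_0$, then
\[
q(Y)=m'!\,[t^{m'}]\,g\prod_{i\in Y-X_0}(1-\beta_i).
\]
Applying Lemma \ref{Lem:Mono} along a chain of subsets, we see that $q\ge N^{-\gamma}$ on all subsets. By (\ref{Eqn:q}), all $p_T\le1$.

Let $\Gamma_b=H^0(\PP^\ell,\OO(b))$ and $M=\lceil N^{2\gamma}\rceil$. For $x\in X_0$ let $V_x$ be one fixed space of dimension $\lfloor n/\dim\Gamma_M\rfloor$. Define $V_i$ in the same way from the number of rows of $\Lambda_i$. For $T$ of type $j$ or $(\Lambda_i,j)$, let $E_T$ be a space depending only on the type, with
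\[
\dim E_T=\lceil j!\,r_T/(\dim\Gamma_{M-\ell})^{|T|}\rceil ,
\]
and let $E_T^+=E_T\oplus k^\ell$. For small $\gamma$ we have $\dim V_x\ge\sqrt N$ and
\[
\dim E_T^+/\dim V_T=p_T+O(N^{-2\gamma}).
\]
So Lemma \ref{Lem:Shearer} gives maps $E_T^+\RA V_T$ for which all $C(Y)$ are acyclic.

Fix $Y$. Let $\mathcal B\subset\bigoplus_{T\subset Y}\Hom(E_T,V_T)$ be the closed cone on which $C(Y)$ is not acyclic. Composition with the maps just found is a linear map from $\bigoplus\Hom(E_T,E_T^+)$ to this space. By Remark \ref{Remk:Koszul}, the preimage of $\mathcal B$ contains no tuple of injections, so it has codimension $>\ell$. Every component of $\mathcal B$ contains $0$. Hence $\mathcal B$ has codimension $>\ell$ as well.

Choose maps $E_T\RA\bigotimes_{x\in T}(V_x\ot\Gamma_\ell)$ which depend only on the type of $T$, are symmetric in the factors from $X_0$, and are otherwise general. They define a complex of vector bundles on $(\PP^\ell)^Y$, of length at most $\ell$, whose fibers are complexes $C(Y)$. The sections of $\OO(\ell)$ separate any $\ell$ points. So at a point with distinct coordinates, evaluation maps the space of our choices onto $\bigoplus_{T\subset Y}\Hom(E_T,V_T)$.

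The diagonals have codimension $\ell$. Counting dimensions, we find that the fibers are acyclic outside a closed set of codimension at least $\ell$. On a smooth variety, a complex of vector bundles of length at most $\ell$ with this property is acyclic, by the acyclicity lemma of Peskine and Szpiro \cite{PS}.

Twist by $\OO(M,\ldots,M)$. All terms become sums of line bundles whose degrees are $M$ or $M-\ell$, and these have no higher cohomology. So the complex of global sections is acyclic. Its coinvariants under the symmetric group of $Y\cap X_0$ are also acyclic. They form the part of degree $|Y\cap X_0|$ of a complex
\[
K(f^*)\ot\bigotimes_{i\in Y-X_0}\Lambda^*_i\quad\text{over }\Sym(V_x\ot\Gamma_M),\ x\in X_0.
\]
Here the forms of degree $j$ are indexed by $E_T\ot\Sym^j\Gamma_{M-\ell}$. The rows of $\Lambda_i^*$ are indexed by $V_i\ot\Gamma_M$, and its columns of degree $j$ by $E_T\ot\Gamma_{M-\ell}\ot\Sym^j\Gamma_{M-\ell}$. Repeated matrices remain equal.

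This example works for all $Y$. It has at most the required numbers of variables and rows. Since $\dim\Sym^j\Gamma\ge(\dim\Gamma)^j/j!$, it has at least the required numbers of forms and columns. Regard the rows of each tensor factor as further variables. Remark \ref{Remk:Koszul} then lets us add variables and rows, and omit forms and columns.
\end{proof}

Differentiating $g$ gives
\begin{equation}\label{Eqn:Rec}
m\,c_m=c_{m-1}-\sum_j j\alpha_jc_{m-j}.
\end{equation}

\begin{Defn}
Fix $D\ge2$. A polynomial $\alpha=\sum_{j=2}^D\alpha_jt^j$ with all $\alpha_j\ge0$ is \emph{critical} if $c_m(\alpha)\ge0$ for $m<D$ and $c_D(\alpha)=0$.
\end{Defn}

\begin{Lem}\label{Lem:Critical}
\begin{enumerate}
\item If $c_m(\alpha)\ge0$ for all $m\le D$, then $c_m(\alpha)>0$ for all $m<D$.
\item Let $\alpha$ be critical and $\beta=d\alpha/dt$. Then $[t^m]\,g(1-\beta)^i>0$ if $m+i<D$, and also if $m+i=D$ and $i\ge2$.
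\end{enumerate}
\end{Lem}
\begin{proof}
(1) Let $m<D$ be the least index with $c_m=0$. Then $\alpha_j>0$ for some $2\le j\le m$. By (\ref{Eqn:Rec}), $(m+1)c_{m+1}\le-j\alpha_jc_{m+1-j}<0$, a contradiction.

(2) Put $g_i=g(1-\beta)^i$. Then $g_{i+1}=g_i'+i\beta'g_{i-1}$. By induction on $i$, the number $[t^m]g_i$ is nonnegative for $m+i\le D$ and positive for $m+i<D$. If $\alpha_d>0$, then $[t^{D-2}]g_2\ge d(d-1)\alpha_dc_{D-d}>0$. For $m+i=D$ and $i>2$, positivity comes from the first term of the recursion.
\end{proof}

\section{\sc Quotients of Tensor Products}

Let $\pi:V_0\ot\cdots\ot V_e\RA C$ be a surjective linear map. We use the multigraded form of the theorem on generic initial ideals: the generic initial ideal of a multigraded ideal is strongly stable in each block of variables (see \cite[Section 15.9]{Ei} and \cite{CDG}).

Apply this to the ideal generated by $\ker\pi$. It gives ordered bases of the $V_j$ and a set $\Sigma\subset\prod_j\{1,\ldots,\dim V_j\}$ such that the products indexed by $\Sigma$ map to a basis of $C$, and $\Sigma$ is closed under decreasing any coordinate.

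\begin{Lem}\label{Lem:Thin}
If $\dim C\le\delta\prod_j\dim V_j$, then there are subspaces $V_j'\subset V_j$ with $\dim V_j'\le\delta^{1/(e+1)}\dim V_j$ such that $\sum_jV_0\ot\cdots\ot V_j'\ot\cdots\ot V_e$ maps onto $C$.
\end{Lem}
\begin{proof}
If $(i_0,\ldots,i_e)\in\Sigma$, then $i_0\cdots i_e\le|\Sigma|$. So $i_j\le\delta^{1/(e+1)}\dim V_j$ for some $j$.
\end{proof}

The point of the next proposition is that equality of dimensions is allowed.

\begin{Prop}\label{Prop:Cover}
Fix $e$ and $b\ge1$. There is a constant $c$ such that the following holds for large $n$. Let $E_0,\ldots,E_e$ be vector spaces with
\[
n\le\dim E_j\le n^b,\qquad\dim V_j\le b\dim E_j,\qquad\dim C\le\prod_j\dim E_j.
\]
Then there is a sum $\tau=\sum_i\tau_0^i\ot\cdots\ot\tau_e^i$ of at most $(\log n)^c$ products of maps $\tau_j^i:E_j\RA V_j$ such that $\pi\tau$ is surjective.
\end{Prop}
\begin{proof}
Put $L=\log n$ and $m_j=\dim E_j$. A \emph{box} is a product of $e+1$ finite sets, and its \emph{shape} is the tuple of their sizes. It is \emph{dyadic} if these sizes are powers of $2$.

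Divide the index set into the $O(L^{e+1})$ cells $\prod_j[2^{a_j},2^{a_j+1})$. If $\Sigma$ meets a cell, then it contains the box $\prod_j[1,2^{a_j}]$, which is at least as large as that cell. So $\Sigma$ contains a dyadic box with at least $|\Sigma|/O(L^{e+1})$ elements. Divide $C$ by its image and repeat with new bases. After $L^{O(1)}$ steps we have dyadic boxes of product vectors whose union maps to a basis of $C$.

Add dummy boxes, to be sent to zero, so that the total size becomes $\prod m_j$. This takes $L^{O(1)}$ dyadic boxes with sides at most $m_j$, since a lexicographic initial segment of $\prod[1,m_j]$ is a union of at most $e+1$ boxes. Call the resulting family $\mathcal A$. Let $\mathcal A'$ be a partition of the product basis of $\bigotimes E_j$ into $L^{O(1)}$ dyadic boxes.

It suffices to cut $\mathcal A$ and $\mathcal A'$ into $L^{O(1)}$ boxes so that each shape occurs equally often in both. Indeed, each pair of boxes of the same shape then gives one summand of $\tau$.

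Let $P$ be a large fixed power of $L$. The exponents in the bounds $L^{O(1)}$ below do not depend on this choice. Let $s_j$ be the power of $2$ with $m_j/(2P)<s_j\le m_j/P$. Cut every side longer than $s_j$ into pieces of length $s_j$, and call the shape $(s_0,\ldots,s_e)$ \emph{standard}. Each family now has at most $L^{O(1)}P^{e+1}$ boxes. At most $L^{O(1)}P^e$ of them are not standard, so at least $P^{e+1}/2$ are standard.

Let $z$ be the difference of the two families in the free abelian group on the dyadic shapes with sides at most $s_j$. It has total size zero, so the sum of the absolute values of its coefficients is at most $L^{O(1)}P^e$. Call $2[S']-[S]$ a \emph{halving} if $S'$ comes from $S$ by halving one side. We claim that $z$ is a signed sum of $L^{O(1)}P^e$ halvings.

Two shapes with a common half differ by a difference of two halvings. Any two shapes of the same size are joined by $O(L)$ such steps. So we may replace $z$ by $\sum z_i[S_i]$, where $S_0,S_1,\ldots$ is a fixed maximal chain of shapes and $S_i$ has size $2^i$. Since $\sum z_i2^i=0$, we have
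\[
\sum_i z_i[S_i]=\sum_{i\ge1}\lambda_i\,(2[S_{i-1}]-[S_i]),\qquad\lambda_i=2^{-i}\sum_{h<i}z_h2^h\in\mathbb Z,
\]
and $|\lambda_i|\le\max|z_h|$. This proves the claim.

For each halving in this sum, take a new standard box from each family. Cut the two boxes in the same way into $O(L)$ pieces, one of which has the shape to be halved. Then halve that piece in only one of the families, according to the sign. There are enough standard boxes if $P$ is a large enough power of $L$. At the end the difference of the two families is zero.
\end{proof}

\section{\sc Forms with Prescribed Syzygies}

In this section $D\ge2$ is fixed and $n$ runs through a sequence tending to infinity. For each $n$ we are given numbers $r_2,\ldots,r_D$ of forms in $R=k[x_1,\ldots,x_n]$, with density $\alpha$. We assume that
\[
\alpha\RA\alpha^*,\qquad\alpha^*\text{ is critical},\qquad\alpha_D^*=0,\qquad c_D(\alpha)=O(1/n).
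\]
Choose $d<D$ with $\alpha_d^*>0$, and put $e=D-d$. Let $\gamma\le1$ be as in Proposition \ref{Prop:Acyclic} for $\ell=3D$. Set
\begin{gather*}
\nu=\frac1{4D},\qquad\kappa=\frac{\gamma\nu}{4D},\qquad\ep=n^{-\kappa/2},\\
\rho=\lceil n^\nu\rceil,\qquad\omega=\lceil\exp\sqrt{\log n}\,\rceil,\qquad\Delta=\lceil n^{1-\kappa/2}\rceil .
\end{gather*}
All general matrices below have at least $n^{\nu/2}$ rows. So Proposition \ref{Prop:Acyclic} applies whenever its last coefficient is at least a positive constant times $n^{-D\kappa}$. We also fix a set $\Omega$ of $\Delta$ variables $x_i$ with $i>n-D\Delta$.

For $1\le j\le e$, take vector spaces $E_0$, $E_j$, $F_j=F_j'\oplus F_j''$ and $G_j$ with
\begin{gather*}
\dim E_0=\lceil n^{d-\kappa}/\rho^e\rceil,\qquad\dim E_j=\rho n,\qquad\dim F_j'=\dim F_j''=\omega\rho,\\
\dim G_j=\lceil\omega\dim(E_0\ot F_1\ot\cdots\ot F_{j-1})/n\rceil .
\end{gather*}
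Write $F_{>j}=F_{j+1}\ot\cdots\ot F_e$, and put
\[
X_j=E_0\ot\cdots\ot E_j\ot F_{>j},\qquad Y_j=G_j\ot E_j\ot F_{>j},\qquad B_j=G_j\ot F_j\ot F_{>j}.
\]
Let $Y=\bigoplus Y_j$ and $B=\bigoplus B_j$. Note that $\dim X_e\sim n^{D-\kappa}$. We use the same letter for a vector space and for the free module that it generates.

Let $\Lambda_j:E_j\RA F_j$ and $\Phi_j:E_0\ot F_1\ot\cdots\ot F_{j-1}\RA G_j$ be matrices of linear forms. They act as the identity on all other tensor factors. We define a complex
\[
\G:\quad X_e\xrightarrow{\ \sigma\ }X_0\oplus Y\xrightarrow{\ \Gamma\ }B
\]
by
\begin{align*}
\Gamma(v,(y_j)_j)&=(\Phi_jv-\Lambda_jy_j)_j,\\
\sigma(a)&=\bigl(\Lambda_1\cdots\Lambda_ea,\ (\Phi_j\Lambda_1\cdots\widehat{\Lambda_j}\cdots\Lambda_ea)_j\bigr).
\end{align*}
The generators of $B$, $X_0\oplus Y$ and $X_e$ have degrees $0$, $1$ and $e+1$. Put
\[
\Psi_j=\Phi_j\Lambda_1\cdots\Lambda_{j-1}:E_0\ot\cdots\ot E_{j-1}\RA G_j.
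\]

We say that a complex is \emph{built from} certain complexes if, up to homotopy, it is an iterated extension of copies of them, with internal degrees shifted. This relation is compatible with tensor products, and acyclicity passes to extensions. A product of matrices is built from its factors.

\begin{Lem}\label{Lem:Built}
The complex $\G$ is built from the complexes $\Psi_j\ot\Lambda_j\ot F_{>j}$, $1\le j\le e$. The same holds if, for each $j$, further columns mapping to $B_j$ are added both to $\G$ and to the $j$-th of these complexes.
\end{Lem}
\begin{proof}
Let $\G^j$ be the complex $X_e\RA X_{j-1}\oplus\bigoplus_{i\ge j}Y_i\RA\bigoplus_{i\ge j}B_i$, in which $X_{j-1}$ maps through $X_0$. Then $\G^1=\G$, and $\G^{e+1}$ is contractible. The map $(\Lambda_j,\Psi_j):X_j\RA X_{j-1}\oplus Y_j$ and the identity on the other summands give a chain map $\G^{j+1}\RA\G^j$. Cancelling the identity maps in its cone leaves $X_j\RA X_{j-1}\oplus Y_j\RA B_j$. This is $\Psi_j\ot\Lambda_j\ot F_{>j}$. Further columns mapping to $B_i$ are carried along with $Y_i$.
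\end{proof}

Choose $Z\subset\Omega$ with $|Z|=\lceil\omega\dim B/n^{d-2}\rceil=n^{1-\kappa+o(1)}$. Let $V$ be the set of variables outside $Z$. We now take the following general data over $k[V]$:
\begin{enumerate}
\item the matrices $\Phi_j$, and matrices $\Lambda_j':E_j\RA F_j'$, where we set $\Lambda_j=(\Lambda'_j,0)$;
\item a matrix $U:B\RA k^Z$ with entries of degree $d-2$;
\item a matrix $\Theta$ with rows indexed by $Z$ and with $b_j$ columns of degree $j-1$.
\end{enumerate}
Here $b_j=\lfloor j\alpha_j^*|Z|n^{j-1}\rfloor$ for $j\ne d$, and $b_d$ is chosen in Lemma \ref{Lem:Linear}.

Multiplying the row of variables $Z$ by the matrix $(U\Gamma\,|\,\Theta)$ gives a list $f''$ of forms in the ideal $(Z)$. It has $O(|Z|n^{j-1})$ forms of degree $j$, and none if $\alpha_j^*=0$. Complete it by a list $f'$ of general forms in $k[V]$, so that $f^0=(f',f'')$ has exactly $r_j$ forms of degree $j$. Put $A=k[V]/(f')$.

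By Lemma \ref{Lem:Critical} and Proposition \ref{Prop:Acyclic}, $K(f')$ is acyclic up to degree $D-1$. For $i<D$ we have
\begin{equation}\label{Eqn:A}
\dim A_i=(1+o(\ep))\,c_i(\alpha)\,n^i ,
\end{equation}
whatever the choice of $b_d=O(|Z|n^{d-1})$. Let $\EE$ be the complex obtained from the matrix $(U\Gamma\,|\,\Theta)$ by adding the term $X_e$, mapped by $\sigma$. The rows of $\EE$ have degree $0$, and $X_e$ has degree $D-1$.

\begin{Lem}\label{Lem:Linear}
One can choose $b_d=(d\alpha_d^*+o(1))|Z|n^{d-1}$ so that $A\ot\EE$ is acyclic in degree $D-1$, and its homology $H_0$ in that degree has dimension $O(\ep|Z|n^{D-1})$.
\end{Lem}
\begin{proof}
Let $M$ be $A$ or $A\ot\operatorname{coker}\Lambda_j'$. The density of $\Lambda_j'$ tends to zero, so $A\ot\Lambda_j'$ is acyclic up to degree $D-1$. Consider a general matrix independent of $M$, acting on $M$ in a degree $m\le D-1$. Call it \emph{tight} if the ratio of the dimensions of its source and target lies between $1-3\ep$ and $1-\ep$. By Proposition \ref{Prop:Acyclic}, a tight matrix is injective. By (\ref{Eqn:A}), the sizes of tight matrices can be fixed before $b_d$ is known.

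We specialize $\Theta$ to $(U\Theta_1\,|\,\Theta_2)$, where $\Theta_1$ is a linear matrix with target $B$. Then $\EE$ is built from $(U\,|\,\Theta_2)$ and from $\G$ with the columns $\Theta_1$ added. We take $\Theta_1$ block diagonal with respect to the $B_j$ and apply Lemma \ref{Lem:Built}.

The complex $\Psi_j\ot\Lambda_j\ot F_{>j}$ is a direct sum of copies of complexes $\Psi_j\ot\Lambda$. Here $\Lambda$ is either $\Lambda_j'$, with rows $F=F_j'$, or the matrix with no columns and rows $F=F_j''$. We give each such summand its own general block of $\Theta_1$. We show that, for a suitable size of this block, the result is acyclic over $A$ in degree $e+1$, with $H_0$ of relative dimension $O(\ep)$. We may use a separate specialization for each summand.

Put $M=A\ot\operatorname{coker}\Lambda$. For $i<j$, choose a quotient $\pi_i:F_i'\RA\bar F_i$ such that
\[
\pi_i\Lambda_i':M_{e-i}\ot E_i\RA M_{e-i+1}\ot\bar F_i
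\]
is tight. This is possible because $\dim\bar F_i$ has to be of order $\rho$. In the same way, choose a summand $\bar G$ of $G_j$ such that a general linear matrix
\[
\bar\Phi:M_e\ot E_0\ot\bar F_1\ot\cdots\ot\bar F_{j-1}\RA M_{e+1}\ot\bar G
\]
is tight. Specialize $\Phi_j$ to $\bar\Phi\circ(1\ot\pi_1\ot\cdots\ot\pi_{j-1})$. Then $\Psi_j$ is a product of $j$ injective maps into $M_{e+1}\ot\bar G$, and its cokernel there has relative dimension $O(\ep)$.

On the remaining rows $(G_j/\bar G)\ot F$, specialize the block of $\Theta_1$ to $1\ot\Lambda''$, where $(\Lambda\,|\,\Lambda'')$ is tight on $A$ in degree $e+1$. This proves our assertion about the summand.

The matrix $\Theta_1$ has $O(n\dim B)=o(|Z|n^{d-1})$ columns. Finally, choose the number of columns of degree $d-1$ in $\Theta_2$ so that $(U\,|\,\Theta_2)$ is tight on $A$ in degree $D-1$. If $d=2$, then $U$ is constant and injective; we cancel it before applying Proposition \ref{Prop:Acyclic}. The density of $U$ tends to zero, and $c_{D-1}(\alpha^*)=\sum_j j\alpha_j^*c_{D-j}(\alpha^*)$ by (\ref{Eqn:Rec}). Hence $b_d$ has the stated size.
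\end{proof}

\begin{Prop}\label{Prop:Special}
For large $n$ and general data, the list $f^0$ has the following properties.
\begin{enumerate}
\item If $m\ge n-D\Delta$ and $Z\subset\{x_1,\ldots,x_m\}$, then $K(f^0)\ot R/(x_{m+1},\ldots,x_n)$ is acyclic up to degree $D-1$.
\item In degree $D$, we have $\dim H_1(K(f^0))=\dim X_e$, and $H_i(K(f^0))=0$ for $i\ge2$.
\item There is a space $H\subset(\Omega)_d$ with $\dim H=O(n^{d-\kappa})$ such that $R_D=(f^0)_D+HR_e$.
\end{enumerate}
\end{Prop}
\begin{proof}
The complex $K(f^0)$ is also graded by the degree in $Z$. We first use a specialization which separates the variables. Fix a small $\eta>0$. Let $\Phi_j$, $\Lambda_j'$ and $U$ involve only $\lceil\eta n\rceil$ of the variables, and let $U$ have only $\lceil\eta|Z|\rceil$ nonzero rows. Let $f'$ and $\Theta$ involve only the other variables $x_i$ with $i\le n-D\Delta$, and let $\Theta$ use only the other rows. Then $K(f^0)$ is a tensor product over $k$ of two Koszul complexes and a polynomial ring.

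The first factor belongs to $U\Gamma$. Let $\EE_0$ be $\EE$ without $\Theta$. By Lemma \ref{Lem:Built}, $\EE_0^{\ot i}$ is built from tensor products of at most $2i$ of the matrices $U$, $\Phi_j$, $\Lambda_j'$. If $d=2$, then $U$ is equivalent to a free module and can be omitted. The densities of these matrices tend to zero. So for $i\le D$, Proposition \ref{Prop:Acyclic} shows that $\EE_0^{\ot i}$ is acyclic up to degree $D$. The same holds for its direct summand $\Sym^i\EE_0$. In total degree at most $D$, this summand is the part of the first factor of $Z$-degree $i$. The only exception is $i=1$ in total degree $D$, where the term $X_e$ occurs.

The part of $Z$-degree $i$ of the second factor is a direct summand of $K(f')\ot\Theta^{\ot i}$. The density of $\Theta$ tends to $d\alpha^*/dt$, up to an error which is small with $\eta$. By Lemma \ref{Lem:Critical} and Proposition \ref{Prop:Acyclic}, this part is acyclic in total degree $<D$. If $i\ge2$, it is also acyclic in total degree $D$.

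This proves (1). It also proves that the part of $K(f^0)$ of degree $D$ and $Z$-degree at least $2$ is acyclic. That part has dimension $O(|Z|^2n^{D-2})=o(n^{D-\kappa})$.

We return to general data. By Lemma \ref{Lem:Linear}, the part of degree $D$ and $Z$-degree $1$ has $H_1\cong X_e$ and no higher homology. Its $H_0$ has dimension $o(n^{D-\kappa})$. The total Euler characteristic in degree $D$ is $O(n^{D-1})$. Hence the part of $Z$-degree $0$, which is $K(f')$ over $k[V]$, has Euler characteristic $(1+o(1))n^{D-\kappa}$. By Proposition \ref{Prop:Acyclic} it is acyclic. This proves (2).

For (3), we treat $Z$-degrees $0$, $1$ and $\ge2$ in turn. Removing one variable from $V$ lowers the value of $c_D$ for $f'$ by an amount of order $1/n$, since $c_{D-1}(\alpha^*)>0$. So after removing $O(n^{1-\kappa})$ variables, this value lies between $n^{-D\kappa}$ and $2n^{-D\kappa}$. By Proposition \ref{Prop:Acyclic}, the quotient by general forms then has dimension $O(n^{D-D\kappa})$ in degree $D$. By Lemma \ref{Lem:Thin}, it vanishes in degree $D$ modulo $O(n^{1-\kappa})$ further linear forms. Since $f'$ is general, there is therefore a set $Z'\subset\Omega-Z$ with $|Z'|=O(n^{1-\kappa})$ and $(A/(Z'))_D=0$.

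The part of $(R/(f^0))_D$ of $Z$-degree $1$ is a quotient of $k^Z\ot(k^V)^{\ot(D-1)}$ of relative dimension $O(\ep)$. By Lemma \ref{Lem:Thin}, it is spanned by multiples of $Z_1$ and of $ZV_1$, where $Z_1\subset k^Z$ and $V_1\subset k^V$ are subspaces of relative dimension $O(\ep^{1/D})$. So we can take
\[
H=Z'R_{d-1}+Z_1R_{d-1}+ZV_1R_{d-2}+Z^2R_{d-2}.
\]
The last three summands have dimension $o(n^{d-\kappa})$.
\end{proof}

We now deform $f''$. It is essential that the quotient $C$ in the next lemma is arbitrary; in particular it may depend on $f^0$.

\begin{Lem}\label{Lem:Deform}
Let $\tilde R=R[x_{n+1}]$, and let $H\subset\tilde R_d$ have dimension $O(n^{d-\kappa})$. Let $C$ be a quotient of $H\tilde R_e$ with $\dim C\le\dim X_e$. For large $n$ there are a list $f''(s)$ in the ideal $(Z,H)$, polynomial in a parameter $s$ with $f''(0)=f''$, and a linear map $\tau:X_e\RA H\tilde R_e$, such that
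\begin{enumerate}
\item $\tau$ induces a surjection $X_e\RA C$;
\item for each $a\in X_e$, we have $s^{e+1}\tau(a)=\sum_ia_i(s)f_i''(s)$ with forms $a_i(s)$ which are polynomial in $s$.
\end{enumerate}
\end{Lem}
\begin{proof}
Choose a surjection $\iota:V_0\ot(k^\rho)^{\ot e}\RA H$ with $\dim V_0=O(\dim E_0)$. Put $V_j=k^\rho\ot\tilde R_1$ for $1\le j\le e$. Then $\iota$ and multiplication map $V_0\ot\cdots\ot V_e$ onto $H\tilde R_e$. Proposition \ref{Prop:Cover} gives a sum $\sum_{i=1}^\omega\tau_0^i\ot\cdots\ot\tau_e^i$ whose composite $\tau$ with this map satisfies (1).

Identify $F_j''$ with $k^\omega\ot k^\rho$, and let $u_1,\ldots,u_\omega$ be a basis of $k^\omega$. Then $L_j=\sum_iu_i\ot\tau_j^i$ is a matrix of linear forms $E_j\RA F_j''$. Define $h:X_0\oplus Y\RA H$ as follows. It vanishes on $Y$ and on each summand of $X_0$ which involves some $F_j'$. On the remaining summand put
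\[
h\bigl(a_0\ot(u_{i_1}\ot v_1)\ot\cdots\ot(u_{i_e}\ot v_e)\bigr)=\iota\bigl(\tau_0^{i}(a_0)\ot v_1\ot\cdots\ot v_e\bigr)
\]
if $i_1=\cdots=i_e=i$, and let the value be $0$ otherwise. Then $hL_1\cdots L_e=\tau$.

Let $\Gamma_s$ and $\sigma_s$ be the maps of $\G$ for $\Lambda_j=(\Lambda_j',sL_j)$. Replace the forms $ZU\Gamma$ in $f''$ by $ZU\Gamma_s+sh$. Since $\Gamma_s\sigma_s=0$, we get
\[
(ZU\Gamma_s+sh)\,\sigma_s(a)=s^{e+1}hL_1\cdots L_e\,a=s^{e+1}\tau(a).\qedhere
\]
\end{proof}

\section{\sc Generic forms and almost reverse lexicographic ideals}

Let $w=x_{i_1}\cdots x_{i_p}$ be a monomial of $R$ with $i_1\ge\cdots\ge i_p$. Define
\[
P_w^-=(x_{i_1}\cdots x_{i_{j-1}}x_l\mid1\le j\le p,\ l>i_j),\qquad P_w=P_w^-+(w).
\]
In degree $p$, these ideals are spanned by the monomials $<w$ and $\le w$, respectively. Thus
\begin{equation}\label{Eqn:Init}
w\in\ini(I)\iff w\in I+P_w^- .
\end{equation}
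Put $w_j=x_{i_1}\cdots x_{i_j}$. For $j<p$ we have $P_w:w_j=P_{w/w_j}$ and $P_w^-:w_j=P^-_{w/w_j}$. Hence the ring $S=R/P_w$ has a filtration by the ideals $w_jS$, with
\[
w_{j-1}S/w_jS\cong k[x_1,\ldots,x_{i_j-1}](1-j)\quad(1\le j\le p),\qquad w_pS=0.
\]

Fix $D\ge2$, and suppose that $1\le p\le D$. Until the end of the proof of Proposition \ref{Prop:Dichotomy}, we write $i_1=n+1$, so that $S$ is a quotient of $k[x_1,\ldots,x_{n+1}]$. Let $\kappa$ and $\Delta$ be as in Section 4; they depend only on $D$ and $n$. Let $j$ be the least positive index such that $j=p$ or $i_{j+1}<i_j-\Delta$. Put
\[
\fa=w_jS,\qquad\bar S=S/\fa,\qquad\Omega=\{x_i\mid i_j-\Delta\le i<i_j\}.
\]
The ideal $\fa$ is annihilated by $\Omega$ and by $x_{n+1}$. The ring $\bar S$ is filtered by $k[x_1,\ldots,x_n]$ and by positive shifts of rings $k[x_1,\ldots,x_m]$ which contain $\Omega$ and have $m\ge n-D\Delta$.

We know nothing about the behaviour of general forms on $\fa$, since it may live in very few variables. We therefore keep its contribution as an unknown. For general forms $f$ of degrees between $2$ and $D$, generating an ideal $I$, put
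\[
\varphi=\chi\bigl(K(f)\ot\bar S\bigr)_D+\dim(\fa/I\fa)_D ,
\]
where $\chi$ is the Euler characteristic. If the density $\alpha$ of $f$ is bounded, then $\varphi=n^Dc_D(\alpha)+O(n^{D-1})$. Let
\[
\partial:H_1(K(f)\ot\bar S)_D\longrightarrow(\fa/I\fa)_D
\]
be the connecting map. If $K(f)\ot\bar S$ is acyclic up to degree $D-1$, then Remark \ref{Remk:Koszul} and the long exact sequence give
\begin{equation}\label{Eqn:phi}
\dim(S/IS)_D=\varphi+\dim\ker\partial .
\end{equation}

\begin{Lem}\label{Lem:Key}
Consider a sequence of such monomials $w$ and lists of degrees, with $n\RA\infty$. Suppose that $\alpha$ tends to a critical polynomial $\alpha^*$, that $\varphi\le0$, and that $\varphi=O(n^{D-1})$. Then $(S/IS)_D=0$ for large $n$.
\end{Lem}
\begin{proof}
Suppose first that $\alpha_D^*>0$. Omit the $r_D$ forms of degree $D$. The Koszul complex of the other forms on $\bar S$ is acyclic up to degree $D$, by Proposition \ref{Prop:Acyclic}. By (\ref{Eqn:phi}), the quotient of $S$ by these forms has dimension $\varphi+r_D\le r_D$ in degree $D$. So the omitted forms span it.

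Now let $\alpha_D^*=0$, so that Section 4 applies. Take $f^0=(f',f'')$ and $H$ from Proposition \ref{Prop:Special}. Let $f^*$ be a list of general forms of the same degrees as $f''$, and put $\fb=((f',f^*)\fa)_D$. The list $f'$ is general in $k[V]$, and the other variables annihilate $\fa$. So $\dim\fa_D/\fb$ has the general value which occurs in $\varphi$. Put
\[
C=S_D/\bigl((f^0S)_D+\fb\bigr).
\]
By Proposition \ref{Prop:Special} (1) and (2), the homology of $K(f^0)\ot\bar S$ in degree $D$ satisfies $\dim H_1\le\dim X_e$ and $H_i=0$ for $i\ge2$. Therefore
\[
\dim C\le\dim(\bar S/f^0\bar S)_D+\dim\fa_D/\fb\le\varphi+\dim X_e\le\dim X_e .
\]
Enlarge $H$ by the $O(n^{d-1})$ monomials of degree $d$ divisible by $x_{n+1}$. Then $H\tilde R_e$ maps onto $C$, and $H\fa=0$. Take $f''(s)$ and $\tau$ from Lemma \ref{Lem:Deform}, and let
\[
I_s=(f',\ f''(s)+s^{e+2}f^*)\,S .
\]
This ideal is generated by forms of the given degrees. The limit of $(I_s)_D$ as $s\RA0$ contains $(f^0S)_D$. It contains $\fb$, because $f''(s)$ annihilates $\fa$. It also contains $\tau(X_e)$, because for $s\ne0$ the ideal $I_s$ contains
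\[
s^{-e-1}\sum_ia_i(s)\bigl(f_i''(s)+s^{e+2}f_i^*\bigr)=\tau(a)+O(s).
\]
These three spaces span $S_D$. Hence $(I_s)_D=S_D$ for general $s$, and the same holds for general forms.
\end{proof}

\begin{Prop}\label{Prop:Dichotomy}
Suppose that $\deg w\le D$ and that $\max w$ is large in terms of $D$. Then for general forms of any degrees, either $(S/IS)_D=0$ or $\partial$ is injective.
\end{Prop}
\begin{proof}
Forms of degree $>D$ play no role. Suppose that there is a sequence of counterexamples with $n\RA\infty$. Since $(S/IS)_D\ne0$, we have $r_m<\dim S_m$ for each $m\le D$. So we may assume that $\alpha$ tends to some $\alpha^*$. If $c_m(\alpha^*)>0$ for all $m\le D$, then the source of $\partial$ is zero by Proposition \ref{Prop:Acyclic}, a contradiction.

Hence there is a least $\lambda\in(0,1]$ for which one of the numbers $c_m(\lambda\alpha^*)$, $m\le D$, vanishes. By Lemma \ref{Lem:Critical}, $\lambda\alpha^*$ is critical. Choose $d$ with $\alpha_d^*>0$. The derivative of $c_D$ with respect to $\alpha_d$ is $-c_{D-d}$, which is negative at $\lambda\alpha^*$. Adding or omitting one form changes $\varphi$ by $O(n^{D-1})$.

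Suppose that $\lambda<1$, or that $\lambda=1$ and $\varphi\le0$. Start from a sublist whose density tends to $\lambda\alpha^*$, taking the whole list if $\lambda=1$. After adding or omitting $o(n^d)$ of the given forms of degree $d$, we obtain a sublist to which Lemma \ref{Lem:Key} applies. Then $(S/IS)_D=0$, a contradiction.

So we may assume that $\lambda=1$ and $\varphi>0$. Then $\varphi=o(n^D)$. Adding $\varphi$ general forms of degree $D$ does not change $\alpha^*$ or $(\fa/I\fa)_D$, and it makes $\varphi$ zero. By Lemma \ref{Lem:Key}, the original ideal satisfies $\dim(S/IS)_D\le\varphi$. By Lemma \ref{Lem:Critical} and Proposition \ref{Prop:Acyclic}, $K(f)\ot\bar S$ is acyclic up to degree $D-1$. Now (\ref{Eqn:phi}) shows that $\partial$ is injective, again a contradiction.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
It suffices to treat generators of degree exactly $D$. There are finitely many monomials of that degree in $R$, so general forms satisfy Proposition \ref{Prop:Dichotomy} for all those with $\max u$ large. Let $u$ be one of them which is a minimal generator of $\ini(I)$, and use the notation above with $w=u$.

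Put $S^+=R/P_u^-$ and $\fa^+=w_jS^+$. Up to degree $D$ we have $S=S^+/ku$, $\fa=\fa^+/ku$ and $\bar S=S^+/\fa^+$.

Since $j\ge1$, the monomial $u/w_j$ is a proper divisor of $u$, so it is not in $\ini(I)$. If $j<D$, then $\fa^+\cong(R/P^-_{u/w_j})(-j)$, and (\ref{Eqn:Init}) shows that $u$ is nonzero in $\fa^+/I\fa^+$. If $j=D$, this is clear. On the other hand, $u$ is zero in $S^+/IS^+$, again by (\ref{Eqn:Init}).

Hence the class of $u$ is the image of a nonzero element $z\in H_1(K(f)\ot\bar S)_D$ under the connecting map for $\fa^+\subset S^+$. Since $u$ is zero in $\fa$, we have $\partial z=0$. Proposition \ref{Prop:Dichotomy} now gives $R_D=I_D+(P_u)_D$. So each monomial $v>u$ of degree $D$ is congruent modulo $I$ to a combination of monomials $\le u$. That is, $v\in\ini(I)$.
\end{proof}

To identify the initial ideal we also need its Hilbert function. It comes from the special case in which $w$ is a power of a variable.

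\begin{Coro}\label{Cor:Lefschetz}
Let $I\subset k[x_1,\ldots,x_n]$ be generated by general forms, where $n$ is large in terms of $D$. Then $x_n^a:(R/I)_{m-a}\RA(R/I)_m$ has maximal rank for all $1\le a\le m\le D$. Moreover, the Hilbert series of $R/I$ agrees with Fr\"oberg's series up to degree $D$.
\end{Coro}
\begin{proof}
For $w=x_n^a$ we have $S=R/(x_n^a)$ and $\fa=0$. So in each degree $m\le D$ with $m\ge a$, either $H_0$ or $H_1$ of $K(f)\ot S$ vanishes. The first is the cokernel of $x_n^a$ on $R/I$, and the second maps onto its kernel.

For $w=x_{n+1}$ in one more variable, we have $S=R$. Thus $H_1(K(f))$ vanishes in each degree $m\le D$ with $(R/I)_m\ne0$. By Remark \ref{Remk:Koszul}, the Euler characteristic equals $\dim(R/I)_m$ in those degrees. If $R/I$ first vanishes in a degree $m\le D$, then the Euler characteristic there is $-\dim H_1\le0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Main}]
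Put $N=\min\{n,N_D\}$. In the reverse lexicographic order, $\ini(I)\cap k[x_1,\ldots,x_N]$ is the initial ideal of the restriction of $I$ to these variables, and this restriction is again generated by general forms. A monomial $v>u$ with $\deg v=\deg u$ has $\max v\le\max u$. So by Theorem \ref{Thm:Main}, $\ini(I)$ is almost reverse lexicographic up to degree $D$ if the initial ideal of the restriction is.

(1) Forms of degree $>D$ may be omitted. In $N$ variables, at most $\binom{N+m-1}{m}$ forms of degree $m$ matter. So finitely many cases remain.

(2) Take $r_D=\binom{N_D+D-1}{D}$. If $d>D$, there is nothing to prove. If $d\le D$, then the restriction of $I$ is $(x_1,\ldots,x_N)^d$, which is almost reverse lexicographic.

(3) Let $\alpha=\ep t^d$. We claim that $c_D(\alpha)<0$ for some $D$. Otherwise all $c_m$ are positive by Lemma \ref{Lem:Critical}. Then (\ref{Eqn:Rec}) gives $c_m\le c_{m-1}/m$, and
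\[
d\ep\,c_{m-d}<c_{m-1}\le c_{m-d}/(m-1)\qquad(m\ge d),
\]
which is absurd for large $m$.

Apply Corollary \ref{Cor:Lefschetz} to $\lceil\ep n^d\rceil$ of the forms. It gives $(R/I)_D=0$ for large $n$, so $\ini(I)$ is generated in degrees at most $D$. By (2) it is almost reverse lexicographic. By Corollary \ref{Cor:Lefschetz}, its Hilbert series is Fr\"oberg's series. There is at most one almost reverse lexicographic ideal with a given Hilbert function \cite[Section 4]{Pa}, so $\ini(I)$ is the ideal constructed in \cite{Park}.
\end{proof}

\begin{Ex}
Let $I$ be generated by $r=\lceil n^2/10\rceil$ general quadrics. For $\alpha=t^2/10$ we have
\[
c_2=\frac25,\qquad c_3=\frac1{15},\qquad c_4=-\frac1{300}.
\]
So for large $n$ the Hilbert function of $R/I$ is
\[
\left(1,\ n,\ \binom{n+1}{2}-r,\ \binom{n+2}{3}-rn,\ 0,\ \ldots\right).
\]
The generators of $\ini(I)$ of degree $2$ are the $r$ largest quadratic monomials. Those of degree $3$ are the largest cubic monomials not divisible by one of these, taken until the ideal contains $rn$ cubic monomials. Every monomial of degree $4$ which is not divisible by an earlier generator is a minimal generator.
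\end{Ex}

\begin{thebibliography}{HLSZ}

\bibitem[AJL]{AJL} E. Aguirre, A. S. Jarrah, R. Laubenbacher, J. A. Ortiz-Navarro and R. Torrez, \emph{Generic ideals and Moreno-Soc\'ias conjecture}, Proceedings of ISSAC 2001, ACM, 21--23.

\bibitem[An]{An} D. J. Anick, \emph{Thin algebras of embedding dimension three}, J. Algebra \textbf{100} (1986), 235--259.

\bibitem[Au]{Au} M. Aubry, \emph{S\'erie de Hilbert d'une alg\`ebre de polyn\^omes quotient}, J. Algebra \textbf{176} (1995), 392--416.

\bibitem[BDL]{BDL} M. Boij, E. Dannetun and S. Lundqvist, \emph{Independence of generic forms and the Fr\"oberg conjecture}, arXiv:2605.03872.

\bibitem[CG]{CG} J. Capaverde and S. Gao, \emph{Gr\"obner bases of generic ideals}, preprint, 2017.

\bibitem[CP]{CP} Y. H. Cho and J. P. Park, \emph{Conditions for generic initial ideals to be almost reverse lexicographic}, J. Algebra \textbf{319} (2008), 2761--2771.

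\bibitem[CDG]{CDG} A. Conca, E. De Negri and E. Gorla, \emph{Universal Gr\"obner bases for maximal minors}, Int. Math. Res. Not. (2015), 3245--3262.

\bibitem[Ei]{Ei} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem[Fr]{Fr} R. Fr\"oberg, \emph{An inequality for Hilbert series of graded algebras}, Math. Scand. \textbf{56} (1985), 117--144.

\bibitem[HW]{HW} T. Harima and A. Wachi, \emph{Generic initial ideals, graded Betti numbers, and $k$-Lefschetz properties}, Comm. Algebra \textbf{37} (2009), 4012--4025.

\bibitem[HLSZ]{HLSZ} K. He, Q. Li, X. Sun and J. Zhang, \emph{Quantum Lov\'asz local lemma: Shearer's bound is tight}, arXiv:1804.07055.

\bibitem[HL]{HL} M. Hochster and D. Laksov, \emph{The linear syzygies of generic forms}, Comm. Algebra \textbf{15} (1987), 227--239.

\bibitem[Ke]{Ke} P. Keevash, \emph{The existence of designs}, arXiv:1401.3665.

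\bibitem[KY]{KY} M. Kudo and K. Yokoyama, \emph{Specialization of Gr\"obner bases and a criterion for Moreno-Soc\'ias' conjecture}, arXiv:2611.39419.

\bibitem[Mo]{Mo} G. Moreno-Soc\'ias, \emph{Autour de la fonction de Hilbert--Samuel (escaliers d'id\'eaux polynomiaux)}, Thesis, \'Ecole Polytechnique, 1991.

\bibitem[Ne]{Ne} G. Nenashev, \emph{A note on Fr\"oberg's conjecture for forms of equal degrees}, C. R. Acad. Sci. Paris, Ser. I \textbf{355} (2017), 272--276.

\bibitem[Pa]{Pa} K. Pardue, \emph{Generic sequences of polynomials}, J. Algebra \textbf{324} (2010), 579--590.

\bibitem[Park]{Park} J. P. Park, \emph{Almost reverse lexicographic ideals and Fr\"oberg sequences}, arXiv preprint, 2009.

\bibitem[PS]{PS} C. Peskine and L. Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES \textbf{42} (1973), 47--119.

\bibitem[Sh]{Sh} J. B. Shearer, \emph{On a problem of Spencer}, Combinatorica \textbf{5} (1985), 241--245.

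\bibitem[St]{St} R. P. Stanley, \emph{Weyl groups, the hard Lefschetz theorem, and the Sperner property}, SIAM J. Algebraic Discrete Methods \textbf{1} (1980), 168--184.

\bibitem[Tr]{Tr} V. D. Trung, \emph{When Hilbert functions determine generic initial ideals}, arXiv:2610.07799.

\end{thebibliography}

\end{document}
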